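\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\normp}{\|P\|_\infty}
\newcommand{\norma}{\|A\|_\infty}

\begin{document}

\title[The covering radius in time linear in the subdeterminant]{Computing the covering radius of a polytope in time linear in the largest subdeterminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the covering radius of a rational polytope $\{x\in\R^n: Ax\le b\}$ with $m$ inequalities in time $\min\{m,2^n\}^n\, n^{\cO(n)} D$ times a fixed polynomial in the input length. Here $D$ is the largest $n\times n$ subdeterminant of~$A$. Compared with the algorithm of Cslovjecsek, Malikiosis, Nasz\'odi and Schymura, the exponent of the largest coefficient drops from $2n^2(n+2)$ to~$n$, and the degree in~$m$ becomes independent of the dimension.

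We prove a corresponding bound on the number of components of the set of last-covered points and show that it is essentially sharp. The exponents in the running time are optimal for singly exponential algorithms, unless exhaustive search for satisfiability or for cliques can be substantially improved.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subseteq\R^n$ be a polytope with the origin in its interior. Its \emph{covering radius} $\mu(P)$ is the least $\rho>0$ for which $\rho P+\Z^n=\R^n$. The points outside $\inter(\mu(P)P)+\Z^n$ are called \emph{last-covered}. Throughout, $P$ is given as
\[
P=\{x\in\R^n: Ax\le b\},\qquad A\in\Z^{m\times n},\quad b\in\Z^m_{>0},
\]
where $A$ has non-zero rows $a_1^\intercal,\ldots,a_m^\intercal$. We write $L$ for the encoding length of $(A,b)$, and $\norma$ and $\normp$ for the largest absolute value of an entry of $A$ and of $(A,b)$, respectively. The largest absolute value of an $n\times n$ subdeterminant of $A$ is denoted by~$D$. Hadamard's inequality gives
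\begin{equation}\label{eq:hadamard}
D\le n^{n/2}\norma^n .
\end{equation}

Computing $\mu(P)$ is hard. For simplices it contains the Frobenius problem~\cite{kannan92}, which is $\Sigma_2$-complete by a result of Matsubara (see Rothvoss~\cite{rothvoss}). For parallelepipeds even approximation within some constant factor is $\Pi_2$-hard, by Haviv \& Regev~\cite{havivregev}.

The first algorithm is due to Kannan~\cite{kannan92}. It takes time $(nm\log\normp)^{n^{\cO(n)}}$, which is polynomial in fixed dimension but doubly exponential in~$n$. Cslovjecsek, Malikiosis, Nasz\'odi \& Schymura~\cite{cmns} removed one exponentiation by allowing a pseudopolynomial dependence on the coefficients. Their running time is
\begin{equation}\label{eq:old}
\cO\big((n\normp)^{2n^2(n+2)}\cdot m^{n+2}\big).
\end{equation}
Later, Alc\'antara, Criado \& Santos~\cite{acs} designed a practical test for the inequality $\mu(P)\le\rho$ that works by dyadic subdivision. The straightforward worst-case estimate for such a subdivision has an exponent of order~$n^2$. For the more general forall-exist statements, Bach, Eisenbrand, Rothvoss \& Weismantel~\cite{berw} obtained the bound $(m\norma)^{\cO(m^2)}$.

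Our aim is to find the right exponents in~\eqref{eq:old}. The upper bound reads as follows (see Theorem~\ref{thm:main}).

\begin{theorem*}
The covering radius of $P$ can be computed deterministically, in polynomial space, and in time
\[
\min\{m,2^n\}^n\cdot D\cdot n^{\cO(n)}L^{\cO(1)}.
\]
In particular, time $\big(\min\{m,2^n\}\cdot\norma\big)^n\, n^{\cO(n)}L^{\cO(1)}$ suffices.
\end{theorem*}

All implied constants are absolute. So the running time is bounded by $2^{\cO(n^2)}D$ times a polynomial of fixed degree in the input length, however many facets there are, and the vector $b$ enters only through its encoding length. A linear dependence on the determinant was known for the Frobenius problem, by the shortest path method of Nijenhuis~\cite{nijenhuis}.

The bound with $m^n$ comes from counting the vertices of a periodic hyperplane arrangement. The bound with $2^{n^2}$ needs more. We cut the torus $\R^n/\Z^n$ into at most $(2n)^nD$ cells and show that in each cell only $2^n$ lattice translates of the polytope matter. The holes left by these translates are then found by linear programming, without enumerating tuples of facets.

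Our second result shows that all the main factors are needed (see Theorems~\ref{thm:count} and~\ref{thm:lower}). Let $\sigma$ be the infimum of all $s>0$ such that, for some $\delta>0$, satisfiability of CNF formulas with $N$ variables and at most $2^{N^\delta}$ clauses of arbitrary width can be decided in time $\cO(2^{sN})$. Exhaustive search gives $\sigma\le1$, and we know of no better bound.

\begin{theorem*}
In the running times above, neither the exponent $1$ of $D$, nor the coefficient $1$ of $n$ in the exponents of $m$ and $\norma$, can be replaced by a number less than~$\sigma$. The factor $2^{n^2}$ cannot be replaced by $2^{o(n^2)}$, unless cliques of size $3\lceil\log_2 q\rceil$ in graphs with $q$ vertices can be detected in time $q^{o(\log q)}$.
\end{theorem*}

Our algorithm also lists all isolated last-covered points modulo~$\Z^n$. For that task the lower bounds hold unconditionally, with $1$ in place of $\sigma$, because the output can be that large.

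\subsection*{Organization of the paper}
Section~\ref{sec:review} recalls what we need from the earlier algorithms. The new algorithm is developed in Section~\ref{sec:algorithm}, and the lower bounds are proved in Section~\ref{sec:lower}. In Section~\ref{sec:runners} we work out the running time for the zonotopes of the shifted Lonely Runner Problem.

\section{A brief look at the earlier algorithms}\label{sec:review}

The algorithm of~\cite{cmns} rests on the fact that $\mu(P)$ and some last-covered point are determined by $n+1$ facets of lattice translates of $\mu(P)P$. It tries all choices of $n+1$ facet normals and of $n+1$ lattice points in a large box, which accounts for the two factors in~\eqref{eq:old}. Kannan~\cite{kannan92} instead bounds the denominator of $\mu(P)$ and performs a binary search. We use the latter scheme.

For $\rho>0$ and $x\in\R^n$, put
\[
U_\rho:=\R^n\setminus\big(\inter(\rho P)+\Z^n\big)\qquad\text{and}\qquad c_\rho(x):=\lfloor Ax-\rho b\rfloor\in\Z^m .
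\]
For $z\in\Z^n$ the vector $Az$ is integral, and therefore
\begin{equation}\label{eq:floor}
x\in\inter(\rho P)+z\quad\Longleftrightarrow\quad Az\ge c_\rho(x)+\one .
\end{equation}
So membership in $U_\rho$ is decided by one integer program in $n$ variables. By Kannan~\cite{kannan87} and Frank \& Tardos~\cite{franktardos}, an integer solution of a system of linear inequalities with $n$ variables and encoding length $L'$ can be found, or shown not to exist, deterministically in time $n^{\cO(n)}(L')^{\cO(1)}$ and in polynomial space. We also use the polynomial time algorithms for linear programming, Hermite normal forms and continued fractions~\cite{schrijver}.

The next lemma is essentially known; see~\cite[Prop.~(5.1)]{kannan92}, \cite[Lem.~3.1]{cmns} and~\cite[Sect.~2.3]{acs}.

\begin{lemma}\label{lem:basic}
Let $\rho,\rho'>0$.
\begin{enumerate}
\item[(i)] The set $U_\rho$ is non-empty if and only if $\rho\le\mu(P)$.
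\item[(ii)] If $p\in U_\rho$ and $Ax-\rho' b\ge c_\rho(p)$, then $x\in U_{\rho'}$.
\item[(iii)] We have $\mu(P)\le n\norma$, and $\mu(P)$ is rational with denominator at most $\kappa:=(n+1)!\,\normp^{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\mu(P)$. If $\rho>\mu$, then $\mu P\subseteq\inter(\rho P)$, so $U_\rho$ is empty. If $U_\rho$ is empty, then the nested open sets $\inter(tP)+\Z^n$ with $0<t<\rho$ cover $[0,1]^n$. By compactness one of them does, so $\mu<\rho$. This proves~(i).

In (ii) we have $c_{\rho'}(x)\ge c_\rho(p)$, and the claim follows from~\eqref{eq:floor}.

Since $b\ge\one$, the polytope $n\norma P$ contains $[-1,1]^n$, which gives the first claim in~(iii). Now take $p\in U_\mu$. By (i) and (ii),
\[
\mu=\max\{t: (x,t)\in\R^{n+1},\ Ax-tb\ge c_\mu(p)\}.
\]
The matrix $(A,-b)$ has rank $n+1$. Indeed, $Ax=tb$ implies $Ax\le\zero$ or $Ax\ge\zero$, and so $x=\zero$ because $P$ is bounded. Hence the maximum is attained at a vertex, and Cramer's rule bounds its denominator.
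\end{proof}

\section{Parity and reflection: The new algorithm}\label{sec:algorithm}

Fix a rational number $\rho>0$ of encoding length $L^{\cO(1)}$. We call a finite set $X\subseteq\R^n$ a \emph{witness set} if every connected component of $U_\rho$ meets $X+\Z^n$. In that case $U_\rho$ is non-empty if and only if it contains a point of~$X$, and $U_\rho$ has at most $|X|$ components up to lattice translations. We construct two witness sets, one for few facets and one for many.

A \emph{basis} is a set $B\subseteq[m]$ of $n$ indices for which the row submatrix $A_B$ is invertible. Recall that, for an invertible matrix $F\in\Z^{n\times n}$, the $|\det F|$ classes of $\Z^n/F\Z^n$ are represented by the integer points of a box that can be read off the Hermite normal form of~$F$.

\begin{proposition}\label{prop:few}
There is a witness set of size at most $\binom mn D$ that can be generated in time $\binom mn D\,L^{\cO(1)}$.
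\end{proposition}

\begin{proof}
Let $p\in U_\rho$. The polyhedron $\{x: Ax\ge\rho b+c_\rho(p)\}$ is bounded and contains~$p$. By Lemma~\ref{lem:basic}(ii) it lies in $U_\rho$, and hence in the component of~$p$. Any of its vertices has the form $A_B^{-1}(\rho b_B+g)$ with a basis $B$ and $g\in\Z^n$. Modulo $\Z^n$, this point depends only on $B$ and on the class of $g$ in $\Z^n/A_B\Z^n$. We list one point for each basis and each class.
\end{proof}

For the second construction, we call a full-dimensional parallelepiped $C$ a \emph{cell} if $|a_i^\intercal(x-y)|\le1$ for all $x,y\in C$ and all $i\in[m]$. Cells are obtained from a basis that is semi-optimal in the sense of Knuth~\cite{knuth}.

\begin{lemma}\label{lem:cells}
One can generate at most $(2n)^nD$ cells, each in time $L^{\cO(1)}$, whose lattice translates cover~$\R^n$.
\end{lemma}

\begin{proof}
Start with any basis $B$. If the $j$th entry of some vector $a_i^\intercal A_B^{-1}$ exceeds $2$ in absolute value, replace the $j$th row of $A_B$ by $a_i^\intercal$. By Cramer's rule this more than doubles $|\det A_B|$. So after at most $\log_2D$ exchanges all entries of $AA_B^{-1}$ lie in $[-2,2]$. The parallelepipeds
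\[
C_g:=\tfrac1{2n}A_B^{-1}\big(g+[0,1]^n\big),\qquad g\in\Z^n,
\]
are then cells, and they cover $\R^n$. Since $C_g+z=C_{g+2nA_Bz}$ for $z\in\Z^n$, it suffices to take one $g$ from each class of $\Z^n/2nA_B\Z^n$.
\end{proof}

The number of translates of $\rho P$ that meet a cell is not bounded in terms of~$n$. The key observation is that nearly all of them are superfluous. Its proof uses the midpoint argument familiar from the theorem of Doignon, Bell and Scarf (see~\cite[Sect.~16.5]{schrijver}).

\begin{lemma}\label{lem:parity}
For every cell $C$ there is a set $Z_C\subseteq\Z^n$ with $|Z_C|\le2^n$ such that
\[
C\cap\big(\inter(\rho P)+\Z^n\big)=C\cap\big(\inter(\rho P)+Z_C\big).
\]
It can be found by solving at most $2^n(m+1)$ integer programs in $n$ variables.
\end{lemma}

\begin{proof}
Define $c\in\Z^m$ by $c_i:=\lfloor\min_{x\in C}a_i^\intercal x-\rho b_i\rfloor$. As $C$ is a cell, we have $c_\rho(x)\in c+\{0,1\}^m$ for all $x\in C$. Let
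\[
S:=\{z\in\Z^n: Az\ge c+\one\},\qquad T(z):=\{i\in[m]: a_i^\intercal z=c_i+1\}\quad(z\in S).
\]
For $x\in C$ and $z\in\Z^n$, the equivalence~\eqref{eq:floor} becomes
\begin{equation}\label{eq:tight}
x\in\inter(\rho P)+z\quad\Longleftrightarrow\quad z\in S\ \text{ and }\ c_\rho(x)_i=c_i\text{ for all }i\in T(z).
\end{equation}
For each class $\Gamma\in\Z^n/2\Z^n$ that meets $S$, choose $z_\Gamma\in S\cap\Gamma$ such that $T(z_\Gamma)$ is inclusion-minimal among the sets $T(z)$ with $z\in S\cap\Gamma$. Let $Z_C$ consist of these points. By~\eqref{eq:tight}, the asserted identity follows from the next claim.

\smallskip
\emph{Claim:} For every $z\in S$ there is a class $\Gamma$ with $T(z_\Gamma)\subseteq T(z)$.
\smallskip

Choose $z'\in S$ such that $T(z')\subseteq T(z)$ and $T(z')$ is inclusion-minimal over all of~$S$. Let $\Gamma$ be the class of~$z'$. The midpoint $z''=(z'+z_\Gamma)/2$ is integral, so it lies in~$S$, and $T(z'')=T(z')\cap T(z_\Gamma)$. The minimality of $T(z')$ yields $T(z')\subseteq T(z_\Gamma)$. The minimality of $T(z_\Gamma)$ within $\Gamma$ then yields equality, which proves the claim.

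To compute $z_\Gamma$ for $\Gamma=g+2\Z^n$, test whether $A(g+2y)\ge c+\one$ has a solution $y\in\Z^n$. If it has, go through $i=1,\ldots,m$, raise the $i$th right hand side by one, and keep the change whenever the system stays solvable. Let $z_\Gamma=g+2y$ for a solution $y$ of the final system. Suppose that some $z\in S\cap\Gamma$ had $T(z)\subsetneq T(z_\Gamma)$, and pick $i\in T(z_\Gamma)\setminus T(z)$. No raised index lies in $T(z_\Gamma)$, hence none lies in $T(z)$. So $z$ solves the system tested in step~$i$. Then $i$ was raised, contradicting $i\in T(z_\Gamma)$.
\end{proof}

We are left with few convex sets, each of which may have many facets. Kovalev~\cite{kovalev} proved that the complement of a union of $s$ convex sets in $\R^n$ has $\cO(s^n)$ components, regardless of their shape. For related local statements see Keller \& Perles~\cite{kellerperles} and Codenotti, Freyer \& Krivoku\'ca~\cite[Lem.~2.3]{cfk}. We need a version that produces a point in each component. Let $\prec$ denote the lexicographic order on~$\R^n$.

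\begin{lemma}\label{lem:reflection}
Let $K_1,\ldots,K_s\subseteq\R^n$ be closed convex sets such that the set $V:=\R^n\setminus\bigcup_j\inter(K_j)$ is bounded. Then every connected component of $V$ contains the lexicographic minimum of $\bigcap_{j\in J}K_j$ for some $J\subseteq[s]$ with $|J|\le n$.
\end{lemma}

\begin{proof}
A component $W$ of $V$ is compact, so it has a lexicographic \emph{maximum}~$p$. Let $I:=\{j: p\in K_j\}$. Suppose that some point $p'\prec p$ lies in $K_j$ for all $j\in I$, and consider $p_\varepsilon:=p+\varepsilon(p-p')\succ p$ for $\varepsilon>0$.

If $j\in I$, then $p_\varepsilon\notin\inter(K_j)$. Otherwise $p$, which lies strictly between $p'$ and $p_\varepsilon$, would be an interior point of~$K_j$. If $j\notin I$, then $p_\varepsilon\notin K_j$ for all small~$\varepsilon$. So a short segment from $p$ to $p_\varepsilon$ lies in $V$, and hence in~$W$. This contradicts the choice of~$p$.

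Therefore the convex sets $\{x: x\prec p\}$ and $K_j$, $j\in I$, have no common point. We finish with a standard argument (cf.~\cite[Sect.~8.1]{matousek}). By Helly's theorem, some $n+1$ or fewer of these sets have no common point. The set $\{x:x\prec p\}$ is among them, since all the others contain~$p$. The indices of the remaining sets form the required~$J$.
\end{proof}

\begin{proposition}\label{prop:many}
There is a witness set of size at most $2^{n^2+4n}D$. It can be generated in $2^{n^2+4n}D\,L^{\cO(1)}$ steps, where solving an integer program with $n$ variables and encoding length $L^{\cO(1)}$ counts as one step.
\end{proposition}

\begin{proof}
Let $C$ be one of the cells from Lemma~\ref{lem:cells}. Let $K_1,\ldots,K_s$ be the polytopes $\rho P+z$ with $z\in Z_C$, together with the $2n$ closed halfspaces that are bounded by a facet hyperplane of $C$ and do not contain~$C$. Then $s\le2^n+2n\le2^{n+1}$, and by Lemma~\ref{lem:parity},
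\[
\R^n\setminus\bigcup_j\inter(K_j)=C\cap U_\rho .
\]
For every $J\subseteq[s]$ with $|J|\le n$, we output the lexicographic minimum of $\bigcap_{j\in J}K_j$ if it exists. It is found by $n$ linear programs. Being a vertex of that polyhedron, it has encoding length $L^{\cO(1)}$.

Every component of $U_\rho$ has a lattice translate that meets one of the cells~$C$. That translate contains a component of $C\cap U_\rho$, and hence an output point by Lemma~\ref{lem:reflection}. The number of pairs $(C,J)$ is at most
\[
(2n)^nD\sum_{j=0}^n\binom{2^{n+1}}{j}\le(2n)^nD\Big(\frac{\mathrm e\,2^{n+1}}{n}\Big)^n=(4\mathrm e)^n2^{n^2}D\le2^{n^2+4n}D .
\]
Finding all the sets $Z_C$ takes at most $(4n)^n(m+1)D$ integer programs, which is within the stated bound.
\end{proof}

The algorithm combines these witness sets with the binary search. The number $\kappa$ is the one from Lemma~\ref{lem:basic}.

\begin{algorithm}[H]
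\caption{$\mathtt{Radius}(P)$}
\begin{algorithmic}[1]
\STATE $\rho_-:=0$, \ $\rho_+:=n\norma$
\WHILE{$\rho_+-\rho_-\ge\kappa^{-2}$}
\STATE $\rho:=(\rho_-+\rho_+)/2$
\STATE generate a witness set $X$, by Proposition~\ref{prop:few} if $\binom mn\le2^{n^2+4n}$, and by Proposition~\ref{prop:many} otherwise
\IF{for some $x\in X$ there is no $z\in\Z^n$ with $Az\ge c_\rho(x)+\one$}
\STATE $\rho_-:=\rho$
\ELSE
\STATE $\rho_+:=\rho$
\ENDIF
\ENDWHILE
\RETURN the fraction of least denominator in $[\rho_-,\rho_+]$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
The algorithm $\mathtt{Radius}(P)$ returns $\mu(P)$. It uses polynomial space and time
\[
\min\Big\{\binom mn,\,2^{n^2}\Big\}\cdot D\cdot n^{\cO(n)}L^{\cO(1)} .
\]
Up to lattice translations, the set of last-covered points has at most
\[
\min\Big\{\binom mn,\,2^{n^2+4n}\Big\}\cdot D
\]
connected components. A list of last-covered points that represents each of them at least once can be generated within the same time.
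\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic} and~\eqref{eq:floor}, the interval $[\rho_-,\rho_+]$ always contains~$\mu(P)$. Distinct fractions with denominators at most $\kappa$ differ by at least $\kappa^{-2}$. So the returned fraction, which is found by continued fractions, equals~$\mu(P)$.

There are $\cO(n\log(2n\normp))$ rounds, and each $\rho$ has polynomial encoding length. The cost of a round is that of generating $X$, plus one integer program for each of its points. These points are generated and tested one at a time. The set $Z_C$ need not be stored either, since the at most $n$ points $z_\Gamma$ needed for a given $J$ can be recomputed at the cost of $n(m+1)$ integer programs. This gives the time and space bounds. The last two assertions follow from one more round with $\rho=\mu(P)$.
\end{proof}

Together with~\eqref{eq:hadamard}, this proves the first theorem of the introduction. The factor $n^{\cO(n)}$ in Theorem~\ref{thm:main} is just the cost of one integer program. If randomization and exponential space are allowed, the algorithm of Reis \& Rothvoss~\cite{reisrothvoss} reduces it to $(\log2n)^{\cO(n)}$.

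For a comparison with~\eqref{eq:old}, consider coefficients of size $n^{\cO(1)}$. The bound~\eqref{eq:old} is then $2^{\Theta(n^3\log n)}$. Ours is $2^{\cO(n\log n)}$ for polynomially many facets, and $2^{n^2+\cO(n\log n)}$ for any number of facets. Kannan's bound remains the better one when the coefficients are extremely large in terms of $n$ and~$m$.

\section{Encoding formulas: Why the exponents are needed}\label{sec:lower}

We now construct polytopes whose last-covered points are the satisfying assignments of a given formula. This is much easier if several polytopes may take part in the covering, so we first show how to merge several polytopes into one.

Selecting one of $s$ systems by about $\log_2 s$ binary variables is a standard device in integer programming (cf.~\cite{vielmanemhauser}). The additional difficulty here is that all points with non-integral selector coordinates have to be covered. For $p\in\{0,1\}^r$, define an affine function on $\R^r$ by
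\[
\lambda_p(h):=(\one-2p)^\intercal(h-p).
\]
On $[0,1]^r$ it agrees with $\|h-p\|_1$.

\begin{lemma}\label{lem:union}
Let $G=\prod_{i=1}^\nu(-R_i,R_i)$ with positive integers $R_i$. For $j\in[s]$, let $Q_j=\{x\in G: A_jx<b_j\}$ with integral data, and let $m_0$ be the total number of rows of $A_1,\ldots,A_s$. Let $H\ge\max_iR_i$ be an integer such that $H>|\beta|+\sum_i|\alpha_i|R_i$ for each inequality $\alpha^\intercal x<\beta$ of these systems. Put $r=\lceil\log_2s\rceil+3$, $n=\nu+r$, and
\[
U:=\R^\nu\setminus\bigcup_{j=1}^s(Q_j+\Z^\nu).
\]
Then one can construct in polynomial time a polytope $P\subseteq\R^n$ with at most $m_0+2n+16s$ inequalities and $\normp\le2H(r+1)$, whose set $U_{1/2}$ is a translate of $U\times\Z^r$.
\end{lemma}

\begin{proof}
Let $E:=\{e_i,\one-e_i: i\in[r]\}$. For $p\in E$, the gradients of $\lambda_p$ are the vectors $\pm(\one-2e_i)$. They span $\R^r$, because the matrix $\one\one^\intercal-2I$ has the non-zero eigenvalues $r-2$ and $-2$. Since $2^r-2r\ge2^r/4\ge s$, we can choose distinct points $p_1,\ldots,p_s\in\{0,1\}^r\setminus E$. Let $\Omega$ be the set of all $(x,h)\in G\times(-1,2)^r$ that satisfy
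\begin{align}
\lambda_p(h)&>0&&\text{for }p\in\{0,1\}^r\setminus\{p_1,\ldots,p_s\},\label{eq:pins}\\
A_jx&<b_j+2H\lambda_{p_j}(h)\one&&\text{for }j\in[s].\label{eq:select}
\end{align}
If $\lambda_{p_j}(h)\ge\frac12$, then the $j$th system in~\eqref{eq:select} holds on all of~$G$. We claim that the complement of $\Omega+\Z^n$ is $U\times\Z^r$.

First let $h\in\Z^r$. The slice of $\Omega$ at $h$ is empty unless $h$ is one of the~$p_j$, and the slice at $p_j$ is~$Q_j$. So $(x,h)\in\Omega+\Z^n$ if and only if $x\notin U$.

Now let $h\notin\Z^r$. Since $G+\Z^\nu=\R^\nu$, it suffices to find $h'\in h+\Z^r$ with $G\times\{h'\}\subseteq\Omega$. We may assume that $h\in[0,1]^r$. If $\lambda_p(h)\ge\frac12$ for all $p\in\{0,1\}^r$, take $h'=h$. Otherwise $h\in\eta+\Z^r$ for some $\eta$ with $0<\|\eta\|_1<\frac12$. Choose $p\in E$ with $(\one-2p)^\intercal\eta>0$, and take $h'=p+\eta\in(-1,2)^r$. Then $\lambda_p(h')>0$, and $\lambda_{p'}(h')\ge1-\|\eta\|_1>\frac12$ for all $p'\ne p$. So~\eqref{eq:pins} and~\eqref{eq:select} hold on $G\times\{h'\}$, and the claim is proved.

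The point $o=(\zero,\frac12\one)$ lies in $\Omega$. Let $P:=2(\overline\Omega-o)$, so that $\inter(\frac12P)=\Omega-o$. The polytope $P$ is described by the same integral normals as~$\Omega$. Its right hand sides are twice the slacks at $o$, which are positive integers not exceeding $2H(r+1)$. Finally, $2^r\le16s$.
\end{proof}

Consider Boolean variables $\xi_{t,j}$ with $t\in[d]$ and $j\in[\ell+k]$, where $d\ge1$ and $\ell,k\ge0$. The variables with the same $t$ form a \emph{block}. We call $\xi_{t,j}$ \emph{coarse} if $j\le\ell$, and \emph{fine} otherwise. An \emph{item} is either a single coarse variable or the set of all fine variables of one block. In the following construction, coarse variables are paid for by large coefficients and fine variables by many facets.

\begin{proposition}\label{prop:encode}
Let $\Phi$ be a CNF formula in these variables with $M\ge0$ clauses, each of which involves at most $w\ge1$ items. Then there is a polytope $P\subseteq\R^n$ with
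\begin{gather*}
d\le n\le d+\cO\big(w(k+1)+\log(d+M)\big),\\
m=\cO\big(2^k(M+1)n^2\big),\qquad\normp=\cO(2^\ell n^2),
\end{gather*}
and with the following property. If $\Phi$ is unsatisfiable, then $\mu(P)<\frac12$. Otherwise $\mu(P)=\frac12$, and the last-covered points modulo $\Z^n$ are in bijection with the satisfying assignments. The polytope can be constructed in time polynomial in $2^k$, $\ell$, $M$ and~$n$.
\end{proposition}

\begin{proof}
We may assume that no clause contains a variable twice. We apply Lemma~\ref{lem:union} in dimension $\nu=d+(w+1)(k+1)$, with coordinates
\[
y\in\R^d,\qquad\tau\in\R^{k+1},\qquad u\in\R^w,\qquad v^1,\ldots,v^w\in\R^k .
\]
The box $G$ has $R_i=2^\ell+1$ for the coordinates of $u$, and $R_i=2$ for all others. We say that a system \emph{catches} a point if some lattice translate of the point lies in $G$ and satisfies the system. Thus $U$ consists of the points that no system catches. Coordinates that do not occur in a system play no role, since they can be moved into $[0,1)$. For $p\in\{0,1\}^k$ we write $\langle p,\tau\rangle=\sum_{i=1}^kp_i\tau_i$. There are four groups of systems.

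\medskip
\noindent\textbf{First, we make $u$ and the $v^i$ integral.}
For each coordinate $\zeta$ of these vectors, take the system $0<\zeta<1$. It catches exactly the points with $\zeta\notin\Z$.

\medskip
\noindent\textbf{Second, we fix $\tau$.}
Take the system $1<2\tau_1<3$ and, for each $i\in[k]$, the system
\[
0<\tau_i<1,\qquad0<2\tau_{i+1}-\tau_i<2 .
\]
By induction on $i$, a point escapes all of these if and only if $\tau_i\in2^{-i}+\Z$ for all $i\in[k+1]$.

From now on we consider only points that escape the first two groups. Every further system includes the inequalities $0<\tau_i<1$ for $i\in[k+1]$. So a lattice translate that satisfies such a system has $\tau_i=2^{-i}$ and integral $u,v^1,\ldots,v^w$.

\medskip
\noindent\textbf{Third, we confine $y$ to a grid.}
For each $t\in[d]$ and $p\in\{0,1\}^k$, take the system
\[
-\tau_{k+1}<2^\ell y_t-u_1-\langle p,\tau\rangle<\tau_{k+1}.
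\]
For a given $t$, one of these systems catches the point if and only if $2^\ell y_t$ has distance less than $2^{-k-1}$ from $2^{-k}\Z$. The box is no obstacle, since we may take $y_t\in[0,1)$ and $0\le u_1\le2^\ell$. Hence, modulo $\Z^\nu$, the points that escape the first three groups correspond bijectively to the assignments~$\xi$, via the binary expansions
\[
y_t=0.\xi_{t,1}\xi_{t,2}\ldots\xi_{t,\ell+k}1,\qquad t\in[d].
\]

\medskip
\noindent\textbf{Fourth, we catch the assignments that violate a clause.}
Each clause gets one system. Number the items of the clause, and for each of its variables let $\epsilon_{t,j}\in\{0,1\}$ be the value of $\xi_{t,j}$ that makes the literal false. If the $i$th item is the coarse variable $\xi_{t,j}$, include
\begin{equation}\label{eq:coarse}
\epsilon_{t,j}<2^jy_t-2u_i<\epsilon_{t,j}+1 .
\end{equation}
If the $i$th item consists of the fine variables of block $t$, include $v^i\in(-1,2)^k$, the inequalities
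\begin{equation}\label{eq:fine}
-\lambda_p(v^i)<2^\ell y_t-u_i-\langle p,\tau\rangle<2\tau_{k+1}+\lambda_p(v^i)\qquad\text{for all }p\in\{0,1\}^k,
\end{equation}
and $-1<v^i_j-\epsilon_{t,\ell+j}<1$ for each fine variable $\xi_{t,\ell+j}$ that occurs in the clause.

Suppose that this system catches the point of an assignment~$\xi$. Then~\eqref{eq:coarse} gives $\xi_{t,j}=\epsilon_{t,j}$. For a fine item, $v^i$ is a $0/1$-vector, and~\eqref{eq:fine} with $p=v^i$ says that the fractional part of $2^\ell y_t$ starts with the digits~$v^i$. So $v^i_j=\xi_{t,\ell+j}$ for all~$j$, and $\xi$ violates the clause.

Conversely, let $\xi$ violate the clause, and take $y\in[0,1)^d$. For a coarse item, put $u_i=\lfloor2^{j-1}y_t\rfloor$. Then~\eqref{eq:coarse} holds, as $2^jy_t\notin\Z$. For a fine item, put $u_i=\lfloor2^\ell y_t\rfloor$ and $v^i=(\xi_{t,\ell+1},\ldots,\xi_{t,\ell+k})$. For $p=v^i$ the middle term of~\eqref{eq:fine} equals $\tau_{k+1}$. For $p\ne v^i$ it lies in $(-1,1)$, while $\lambda_p(v^i)\ge1$. So the system catches the point.

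\medskip
We have shown that $U/\Z^\nu$ is in bijection with the satisfying assignments. There are $s\le2^k(w+1+d+M)$ systems with $m_0=\cO(2^k(M+1)\nu^2)$ inequalities in total, and we can take $H=\cO(2^\ell+k)$. So the polytope $P$ of Lemma~\ref{lem:union} has the stated parameters. As $U_{1/2}$ is discrete, the closed set $\frac12P+\Z^n$ is dense, and therefore $\mu(P)\le\frac12$. By Lemma~\ref{lem:basic}(i), equality holds if and only if $U\ne\emptyset$.
\end{proof}

The formula without clauses, with $w=1$, gives an unconditional result.

\begin{theorem}\label{thm:count}
For all $d\ge2$ and $k,\ell\ge0$, there is a polytope $P$ of dimension $n=d+\cO(k+\log d)$, with $m=\cO(2^kn^2)$ and $\normp=\cO(2^\ell n^2)$, that has exactly $2^{(k+\ell)d}$ last-covered points modulo~$\Z^n$.
\end{theorem}

If $d\to\infty$ and $k=o(d)$, with $\ell$ arbitrary, then by~\eqref{eq:hadamard} this number is at least
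\[
n^{-\cO(n)}(m\normp)^{(1-o(1))n}\ge n^{-\cO(n)}(m^nD)^{1-o(1)}.
\]
So the exponents of $m$ and $D$ in the component bound of Theorem~\ref{thm:main} are simultaneously sharp. For $k=d$ and $\ell=0$, there are $2^{\Omega(n^2)}$ last-covered points although $D=n^{\cO(n)}$.

We turn to algorithms that only compute the number $\mu(P)$. The constant $\sigma$ was defined in the introduction.

\begin{theorem}\label{thm:lower}
Let $\alpha,\beta\ge0$ and $c\ge1$ be constants.
\begin{enumerate}
\item[(i)] If $\mu(P)$ can be computed in time $\cO(m^{n^c}D^\beta L^c)$ or in time $\cO(m^{n^c}\normp^{\beta n}L^c)$, then $\beta\ge\sigma$.
\item[(ii)] If $\mu(P)$ can be computed in time $\cO(m^{\alpha n}(n\normp)^{cn}L^c)$, then $\alpha\ge\sigma$.
\item[(iii)] If $\mu(P)$ can be computed in time $2^{o(n^2)}(n\normp)^{cn}L^c$, then one can decide in time $q^{o(\log q)}$ whether a graph with $q$ vertices has a clique of size $3\lceil\log_2q\rceil$.
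\end{enumerate}
\end{theorem}

By~\eqref{eq:hadamard}, parts (ii) and (iii) allow any polynomial dependence on~$D$.

\begin{proof}
For (i) and (ii), take a formula with $N$ variables and $M\le2^{N^\delta}$ clauses, where $0<\delta<\frac13$ is chosen below. Let $w=\lceil N^{2\delta}\rceil$. We first apply Schuler's width reduction~\cite{schuler}. While some clause has more than $w$ literals, pick $w$ of them and branch: either shorten the clause to these literals, or set them all to false. The formula is satisfiable if and only if one of the two branches is. A path in the search tree has at most $M$ steps of the first kind and at most $N/w$ steps of the second kind. So there are at most $(M+N+1)^{N/w}=2^{o(N)}$ leaves. Each leaf is a formula with at most $M$ clauses of width at most~$w$. We add dummy variables and decide its satisfiability through Proposition~\ref{prop:encode}. With the parameters below, the construction takes time $2^{o(N)}$, and in particular $L=2^{o(N)}$.

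For (i), take $\delta=1/(3c+2)$, $d=\lceil N^{3\delta}\rceil$, $\ell=\lceil N/d\rceil$ and $k=0$. Then $n=(1+o(1))d$ and $n^c\log m=\cO(N^{(3c+1)\delta})=o(N)$. Both $\normp^n$ and $D$ are at most $2^{\ell n+\cO(n\log n)}=2^{N+o(N)}$. The total time is $2^{\beta N+o(N)}$, so $\sigma\le\beta$.

For (ii), take $\delta=\frac18$, $k=\lceil N^{1/4}\rceil$, $d=\lceil N/k\rceil$ and $\ell=0$. Then $n=d+\cO(N^{1/2})=(1+o(1))d$ and $\log_2m\le(1+o(1))k$. Also $(n\normp)^{cn}=n^{\cO(n)}=2^{o(N)}$. The total time is $2^{\alpha N+o(N)}$, so $\sigma\le\alpha$.

For (iii), let $k=\lceil\log_2q\rceil$. Add isolated vertices so that the vertex set is $\{0,1\}^k$. Take $d=3k$ and $\ell=0$, so that each block names a vertex. For any two blocks and any ordered pair of equal or non-adjacent vertices, include the clause that forbids these blocks to name these vertices. The formula is satisfiable if and only if there is a clique of size~$d$. Here $w=2$ and $M\le d^24^k$. Hence $n=\Theta(k)$, $\normp=\cO(k^2)$ and $L=2^{\cO(k)}$, and the total time is $2^{o(k^2)}$.
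\end{proof}

Theorem~\ref{thm:lower} gives conditional lower bounds only, and we should be precise about the conditions. It does not rely on the Exponential Time Hypothesis, whose recently announced refutations concern formulas of fixed width. The hypothesis that general CNF formulas admit no algorithm with running time $2^{(1-\varepsilon)N}M^{\cO(1)}$ remains open (see~\cite{mit}). The assumption $\sigma=1$ is formally stronger, because it limits the number of clauses. The weaker assumption $\sigma>0$ already forces the exponents of $m$ and $\normp$ in (i) and (ii) to be linear in~$n$. The conclusion of (iii) would refute the Strongish Planted Clique Hypothesis of Manurangsi, Rubinstein \& Schramm~\cite{mrs}, since a uniformly random graph has no clique of that size with high probability.

Some restriction on the dependence on $m$ and $n$, such as the factor $m^{n^c}$ in~(i), is unavoidable in view of Kannan's algorithm. We have not determined the best constant in the exponent of $2^{\Theta(n^2)}$.

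\section{A consequence for shifted runners}\label{sec:runners}

The motivation for~\cite{cmns} was the \emph{shifted loneliness gap}
\[
\gamma(v):=\min_{s\in\R^d}\ \max_{t\in\R}\ \min_{j\in[d]}\ \operatorname{dist}(s_j+tv_j,\Z)
\]
of a velocity vector $v\in\Z^d_{>0}$ with $d\ge2$ and $\gcd(v_1,\ldots,v_d)=1$. For distinct velocities, the inequality $\gamma(v)\ge1/(d+1)$ holds when $d=3$~\cite{cmns} and when $d=4$~\cite{acs}. Blanco, Criado \& Santos~\cite{bcs} found counterexamples for $d=5$ and beyond with a specialized algorithm. Theorem~\ref{thm:main} gives the following worst-case bound, in which $v_{\max}=\max_jv_j$.

\begin{corollary}
The gap $\gamma(v)$ can be computed in time
\[
d^{\cO(d)}\,v_{\max}^{d-2}\,(\log2v_{\max})^{\cO(1)}.
\]
\end{corollary}

\begin{proof}
We use the zonotopal description of Henze \& Malikiosis~\cite{henzemalikiosis}. Compute a matrix $W$ whose rows form a basis of the lattice $\Z^d\cap v^\perp$. Then $\ker W=\R v$, $W\Z^d=\Z^{d-1}$ and $\det(WW^\intercal)=\|v\|_2^2$. Let $P=W[-1,1]^d$. For $0\le\rho\le\frac12$, there is a $t$ with $\operatorname{dist}(s_j+tv_j,\Z)\ge\frac12-\rho$ for all $j$ if and only if $W(s-\frac12\one)\in\rho P+\Z^{d-1}$. Thus $\gamma(v)=\frac12-\mu(P)$.

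A point $Wy$ lies in $P$ if and only if the intervals $\{t:|y_j+tv_j|\le1\}$ meet pairwise. This means that $v_jy_i-v_iy_j\le v_i+v_j$ for all $i\ne j$. Write $v_je_i-v_ie_j=W^\intercal a_{ij}$ with $a_{ij}\in\Z^{d-1}$. Then $P$ is given by the $d(d-1)$ inequalities $a_{ij}^\intercal x\le v_i+v_j$. For a basis $B$, Hadamard's inequality applied to the rows of $A_BW$ yields $|\det A_B|\cdot\|v\|_2\le(\sqrt2\,v_{\max})^{d-1}$. So $D\le2^{d/2}v_{\max}^{d-2}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
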